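\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{intt}{Theorem}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\begin{center}
\Large{A short proof of the splitting of orbifold loop homology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a finite subgroup of a path connected group $\cG$ acting on a closed oriented manifold $M$. Asao proved that the loop homology ring of $[M/G]$ is $\HH_*(LM;k)\otimes Z(k[G])$, provided that $|G|$ is invertible in the field $k$ and $\pi_1\cG$ acts trivially on $H_*(LM;k)$. We give a short proof, valid for any commutative ring $k$. Pointwise multiplication by a path in $\cG$ is a homeomorphism from $LM$ to a twisted loop space, and the theorem follows from two exact identities between such homeomorphisms.
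\end{abstract}

\section{Introduction}

Write $LX=\Map(S^1,X)$ for the space of continuous loops in $X$. For a closed oriented smooth $n$-manifold $M$, Chas and Sullivan \cite{CS} made
\[
\HH_*(LM)=H_{*+n}(LM)
\]
into a ring, by intersecting families of loops at their base points and then concatenating. For a finite group $G$ acting on $M$, put $L[M/G]=L(M\times_GEG)$. The following is known about its homology.
\begin{itemize}
\item Lupercio, Uribe and Xicot\'encatl \cite{LUX} defined a product on $\HH_*(L[M/G])$ by means of the spaces $P_gM$ of paths $\sigma$ with $\sigma(1)=\sigma(0)g$. They observed that $P_gM\simeq LM$ when the action extends to a connected Lie group.
\item \'Angel, Backelin and Uribe \cite{ABU} expressed this ring as a Hochschild cohomology ring when $M$ is simply connected.
\item Asao \cite{A1} proved the splitting theorem below. In the sequel \cite{A2} he describes the product in certain cases through a class in the second cohomology of $G$.
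\end{itemize}
Our aim is to simplify the proof of the splitting theorem.

Let a topological group $\cG$ act on $M$. A loop $a\in\Omega\cG$ based at the identity acts on $LM$ by sending $l$ to $t\mapsto l(t)a(t)$. This gives an action $\Phi_*$ of $H_0(\Omega\cG;k)$ on $H_*(LM;k)$. As in \cite{A1}, we call $\Phi_*$ \emph{trivial} if every such $a$ induces the identity. The following is Theorem \ref{main} of this paper; it is due to Asao when $k$ is a field.

\begin{intt}
Let $\cG$ be a path connected topological group acting continuously on a closed oriented manifold $M$, and let $G\subset\cG$ be a finite subgroup acting smoothly. Let $k$ be a commutative ring in which $|G|$ is invertible. If $\Phi_*$ is trivial with coefficients in $k$, then there is an isomorphism of graded $k$-algebras
\[
\HH_*(L[M/G];k)\cong\HH_*(LM;k)\otimes Z(k[G]),
\]
where $Z(k[G])$ is the center of the group ring, placed in degree $0$.
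\end{intt}

The proof in \cite{A1} turns a path in $P_gM$ into a loop by appending an arc. This moves the end of the path to the middle of the loop. One then needs a second concatenation, which inserts one loop into the middle of another, a comparison of the resulting product with the usual one, and correcting loops in $\cG$ for equivariance and for multiplicativity.\footnote{Detailed comparisons refer to the arXiv version of \cite{A1}. I have seen only excerpts of \cite{A2}.}

We instead multiply a loop $l$ pointwise by a path $\theta$ in $\cG$ with $\theta(1)=\theta(0)g$, \emph{leaving the starting point of $\theta$ free}. The hypothesis makes the effect on homology independent of $\theta$. Equivariance and multiplicativity then come from the equalities of paths
\[
(l\theta)h=l(\theta h),\qquad (l\alpha)*(l'\beta)=(l*l')(\alpha*\beta).
\]
In the second one we can arrange that $\alpha$ ends, and $\beta$ starts, at the identity. The points at which the paths are intersected then do not move at all.

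The ingredients have precedents. Untwisting by a path is familiar from twisted loop groups \cite[\S3.7]{PS}. For a compact connected Lie group $\cG$, Hepworth \cite[\S2]{He} related the pointwise action of $L\cG$ to the loop product through the naturality of umkehr maps, and Proposition \ref{two}(b) is a twisted analogue of his formula $a(x\cdot y)=(ax)\cdot y=x\cdot(ay)$. The factor $|G|^{-2}$ in Section 4 also appears in Kupper's study of transfer products \cite[Theorem 2.3]{Ku}. We use no result of \cite{A1}, \cite{A2} or \cite{He}.

Section 2 recalls the definitions of the products. Section 3 proves two propositions, and Section 4 deduces the theorem from them. Section 5, which is not needed for the proof, gives examples.

\section{Preliminaries for string topology}

Homology has coefficients in $k$, and $\HH_*=H_{*+n}$ with $n=\dim M$. Paths are continuous maps on $[0,1]$, path spaces carry the compact-open topology, and $*$ denotes concatenation at $t=1/2$. Groups act on the right. (A left action is converted by $mg=g^{-1}m$, which does not affect the triviality of $\Phi_*$.)

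\subsection*{Loop product}

Let $N$ be an open tubular neighborhood of the diagonal $\Delta\subset M\times M$, with Thom class $u\in H^n(N,N\setminus\Delta)$. For a fibration $e:E\to M\times M$, put $E_\Delta=e^{-1}(\Delta)$ and $E_N=e^{-1}(N)$. The umkehr map $e^!$, that is, the Pontrjagin--Thom map followed by the Thom isomorphism, is the composite
\[
H_*(E)\to H_*(E,E\setminus E_\Delta)\cong H_*(E_N,E_N\setminus E_\Delta)
\xrightarrow{\,e^*u\,\cap\,}H_{*-n}(E_N)\cong H_{*-n}(E_\Delta).
\]
The two isomorphisms are induced by inclusions. A homeomorphism $F$ between two fibrations over $M\times M$ that covers the identity preserves all these subspaces and the pulled back Thom class. Hence
\begin{equation}\label{nat}
e^!F_*=F_*e^!.
\end{equation}

Take $E=LM\times LM$ and $e(l,l')=(l(1),l'(0))$, and let $\gamma:E_\Delta\to LM$ be concatenation. The loop product \cite{CS,CJ,T} is
\[
x\circ y=\gamma_*e^!(x\times y).
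\]
Some authors insert a sign depending on $n$ and the degrees. Such a sign, used here and in \eqref{bullet} alike, changes nothing below.

\subsection*{Orbifold loop product}

We follow \cite[\S\S2--3]{LUX}. For a $G$-space $X$ and $g\in G$, put
\[
P_gX=\{\sigma:[0,1]\to X\mid\sigma(1)=\sigma(0)g\},\qquad P_GX=\coprod_{g\in G}P_gX .
\]
An element $h\in G$ acts on $P_GX$ by $\sigma\mapsto\sigma h$, sending $P_gX$ to $P_{h^{-1}gh}X$. With $E=P_gM\times P_hM$, the fibration $e(\sigma,\sigma')=(\sigma(1),\sigma'(0))$ and the concatenation $\gamma:E_\Delta\to P_{gh}M$, the formula
\begin{equation}\label{bullet}
v\bullet w=\gamma_*e^!(v\times w)
\end{equation}
defines a product on $\HH_*(P_GM)=\bigoplus_g\HH_*(P_gM)$.

There is a canonical weak equivalence $L[M/G]\simeq P_GM\times_GEG$ \cite[Theorem 2.3]{LUX}. The covering $P_GM\times EG\to P_GM\times_GEG$ therefore gives a projection and a transfer,
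\[
p_*:\HH_*(P_GM)\to\HH_*(L[M/G]),\qquad \mu:\HH_*(L[M/G])\to\HH_*(P_GM)^G .
\]
The transfer sends a singular simplex to the sum of its lifts, so $p_*\mu=|G|$ and $\mu p_*=\sum_{h\in G}h_*$. The orbifold loop product is, by definition,
\[
x\circ y=p_*(\mu x\bullet\mu y).
\]
Thus, when $|G|$ is invertible in $k$, the map $p_*$ restricts to a bijection $\HH_*(P_GM)^G\to\HH_*(L[M/G])$, and
\begin{equation}\label{scale}
p_*v\circ p_*w=|G|^2\,p_*(v\bullet w)\qquad\text{for } v,w\in\HH_*(P_GM)^G .
\end{equation}

\section{Propositions for the proof of the theorem}

Let $M$, $\cG$ and $G$ be as in the theorem, and assume that $\Phi_*$ is trivial. Products and inverses of paths are taken pointwise, and elements of $\cG$ are regarded as constant paths. Since $G$ acts on $\cG$ by right translation, we have the space $P_g\cG$. It is nonempty because $\cG$ is path connected.

\begin{prp}\label{one}
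For $\theta\in P_g\cG$, the map
\[
R_\theta:LM\to P_gM,\qquad l\mapsto l\theta,
\]
is a homeomorphism. The induced isomorphism $T_g:\HH_*(LM)\to\HH_*(P_gM)$ depends only on $g$.
\end{prp}

\begin{proof}
We have $l(1)\theta(1)=l(0)\theta(0)g$, so $l\theta\in P_gM$. The inverse map is $\sigma\mapsto\sigma\theta^{-1}$.

If also $\theta'\in P_g\cG$, then $\lambda=\theta'\theta^{-1}$ is a closed path and $R_{\theta'}=R_\theta R_\lambda$. Since $\cG$ is path connected, $\lambda$ is homotopic through closed paths to the based loop $a=\lambda\,\lambda(0)^{-1}$. So $(R_\lambda)_*=(R_a)_*$, which is the identity by hypothesis.
\end{proof}

\begin{prp}\label{two}
For $g,h\in G$ and $x,y\in\HH_*(LM)$,
\[
\text{\textup{(a)}}\quad h_*T_g(x)=T_{h^{-1}gh}(x),\qquad\qquad
\text{\textup{(b)}}\quad T_g(x)\bullet T_h(y)=T_{gh}(x\circ y).
\]
\end{prp}

\begin{proof}
(a) If $\theta\in P_g\cG$, then $\theta h\in P_{h^{-1}gh}\cG$ and $(l\theta)h=l(\theta h)$.

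(b) Choose paths in $\cG$, $\alpha$ from $g^{-1}$ to $1$ and $\beta$ from $1$ to $h$. Then
\[
\alpha\in P_g\cG,\qquad\beta\in P_h\cG,\qquad\alpha*\beta\in P_{gh}\cG .
\]
As $\alpha(1)=\beta(0)=1$, the homeomorphism $F=R_\alpha\times R_\beta:LM\times LM\to P_gM\times P_hM$ covers the identity of $M\times M$. For composable loops we have $(l\alpha)*(l'\beta)=(l*l')(\alpha*\beta)$, that is, $\gamma F=R_{\alpha*\beta}\,\gamma$. By \eqref{nat},
\begin{align*}
T_g(x)\bullet T_h(y)&=\gamma_*e^!F_*(x\times y)=\gamma_*F_*e^!(x\times y)\\
&=(R_{\alpha*\beta})_*\gamma_*e^!(x\times y)=T_{gh}(x\circ y).\qedhere
\end{align*}
\end{proof}

\section{Main theorem}

Define $T:\HH_*(LM)\otimes k[G]\to\HH_*(P_GM)$ by $T(x\otimes g)=T_g(x)$.

\begin{thm}\label{main}
Under the hypotheses of the theorem in the introduction,
\[
|G|^{-2}\,p_*T:\ \HH_*(LM;k)\otimes Z(k[G])\longrightarrow\HH_*(L[M/G];k)
\]
is an isomorphism of graded $k$-algebras.
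\end{thm}

\begin{proof}
By Propositions \ref{one} and \ref{two}, $T$ is an isomorphism of graded algebras under which the action of $G$ on $\HH_*(P_GM)$ becomes conjugation on the factor $k[G]$. An element $\sum_gx_g\otimes g$ is invariant exactly when $x_g$ is constant on conjugacy classes, and the class sums form a basis of $Z(k[G])$. So $T$ restricts to an algebra isomorphism
\[
\HH_*(LM)\otimes Z(k[G])\cong\HH_*(P_GM)^G .
\]
Finally, $|G|^{-2}p_*$ maps $\HH_*(P_GM)^G$ bijectively onto $\HH_*(L[M/G])$, and it is multiplicative by \eqref{scale}.
\end{proof}

\section{Examples}

The action $\Phi_*$ is clearly trivial when $\cG$ is simply connected. The next criterion appears in \cite{A1} under the further assumption that the free loop fibration is totally non-cohomologous to zero. That assumption can be dropped.

\begin{prp}\label{crit}
If $M$ is simply connected and $\pi_1\cG$ has finite order $r$ invertible in $k$, then $\Phi_*$ is trivial.
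\end{prp}

\begin{proof}
Let $a\in\Omega\cG$ and $A=(R_a)_*$. The pointwise power $a^r$ is null-homotopic, so $A^r=1$.

The map $R_a$ preserves each fiber of the fibration $LM\to M$, $l\mapsto l(0)$. Regard $m\in M$ as a constant loop. On the fiber over $m$, reparametrizing the two factors deforms $R_a$ into $l\mapsto(l*m)(1*a)=l*(ma)$. This is homotopic to the identity, since the loop $ma$ is null-homotopic in $M$. Hence $R_a$ induces the identity on the term $E^2=H_*(M;H_*(\Omega M))$ of the Serre spectral sequence, and so on $E^\infty$. Only the columns $0,\dots,n$ can be nonzero, so $(A-1)^{n+1}=0$.

It follows that $B=1+A+\dots+A^{r-1}$ differs from $r$ by a nilpotent operator, and is invertible. From $(A-1)B=A^r-1=0$ we get $A=1$.
\end{proof}

\begin{exam}
The group $PU(m)$ has fundamental group $\mathbb{Z}/m$ and acts on the simply connected Grassmannian $M$ of $j$-planes in $\mathbb{C}^m$. By Proposition \ref{crit} and Theorem \ref{main},
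\[
\HH_*(L[M/G];k)\cong\HH_*(LM;k)\otimes Z(k[G])
\]
for every finite subgroup $G\subset PU(m)$ and every commutative ring $k$ in which $m|G|$ is invertible.
\end{exam}

\end{document}
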